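\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Flo}{\mathcal{F}_{\rm lo}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Multiple Hilbert Transforms]{A short proof of Kim's theorem on\\
multiple Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

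\begin{abstract}
Let $\cP_\Lambda$ be the family of polynomial maps $\R^n\to\R^d$ whose
components have prescribed exponent sets $\Lambda_1,\dots,\Lambda_d$.
J.~Kim determined, in terms of faces of Newton polyhedra and their cones,
when the multiple Hilbert transform along every $P\in\cP_\Lambda$ is bounded
on $L^p$ uniformly in the truncation. We give a short proof of his theorem
for all $n$, $d$ and $1<p<\infty$, with local, global or mixed truncations,
and without assuming that the $\Lambda_\nu$ are disjoint. Sufficiency follows
by counting the dyadic scales that matter at a fixed frequency, and necessity
by one average over the coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix finite sets $\Lambda_1,\dots,\Lambda_d\subset\Z_+^n\setminus\{0\}$, where
$\Z_+=\{0,1,2,\dots\}$, and write $\Lambda=(\Lambda_\nu)$. The family
$\cP_\Lambda$ consists of the maps
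\[
P(t)=\Big(\sum_{\m\in\Lambda_\nu}c^\nu_\m t^\m\Big)_{\nu=1}^d,
\qquad t\in\R^n,\quad c_\m^\nu\in\R\setminus\{0\}.
\]
For $r\in(0,\infty)^n$, the multiple Hilbert transform along $P$ and its
Fourier multiplier (up to the sign of $\xi$) are
\begin{align*}
\cH^P_rf(x)&=\text{p.v.}\int_{\prod[-r_j,r_j]}f(x-P(t))\,\frac{dt}{t},\\
\cI(P,\xi,r)&=\text{p.v.}\int_{\prod[-r_j,r_j]}
e^{i\langle\xi,P(t)\rangle}\frac{dt}{t},
\qquad\text{where}\quad \frac{dt}{t}=\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n}.
\end{align*}
Only the part of the numerator that is odd in every $t_j$ contributes, and
this part is $t_1\cdots t_n$ times a smooth function. So the principal values
exist for Schwartz $f$, and $\cI$ is continuous in $(\xi,r)$.

Three examples from \cite{K}, with $n=2$ and $d=1$, show what the size of
$\cI$ is sensitive to.
\begin{itemize}
\item[(1)] \emph{Exponents.} At $r=(1,1)$, the multiplier is zero for
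$t_1^2t_2$ and unbounded for $t_1t_2$.
\item[(2)] \emph{Coefficients.} At $r=(1,1)$, it is zero for
$t_1t_2^3-t_1^3t_2$ and unbounded for $t_1t_2^3+t_1^3t_2$.
\item[(3)] \emph{Domain.} For $t_1^2t_2^2+t_1^3t_2^3$, it is bounded
uniformly in $r\in(0,1)^2$, but not in $r\in(0,\infty)^2$.
\end{itemize}
Accordingly, fix a set $S\subset\{1,\dots,n\}$ of local variables and put
\[
I(S)=\{r\in(0,\infty)^n:r_j<1\text{ for }j\in S\}.
\]
Kim \cite{K} characterized the pairs $(\Lambda,S)$ for which
\[
\sup_{r\in I(S)}\|\cH^P_r\|_{L^p(\R^d)\to L^p(\R^d)}<\infty
\quad\text{for every }P\in\cP_\Lambda .
\]
The purpose of this paper is to give a short proof of that characterization.

\medskip\noindent{\bf Scheme and Organization.}
The sufficiency proof in \cite{K} distributes the dyadic scales
$|t_j|\approx2^{-J_j}$ among cones, and on each cone it telescopes along a
chain of faces. We fix the frequency $\xi$ instead, and count scales. The
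piece of $\cI$ at the scale $J$ is $O(2^{-\delta k})$ unless
\begin{equation}\label{active}
\begin{gathered}
\text{all monomials of the phase have size at most $2^k$, and}\\
\text{the exponents of those of size at least $2^{-k}$ form an odd set.}
\end{gathered}
\end{equation}
In logarithmic coordinates, \eqref{active} is a finite union of systems of
linear inequalities, and Kim's condition says that for $k=0$ their solutions
are isolated. An approximate solution lies near an exact one, so only
$O(k^n)$ scales satisfy \eqref{active}. Summing in $k$ gives the $L^2$ bound,
and the same count gives the $L^p$ bound. If the condition fails, the
solutions contain a segment, and the number of relevant scales is unbounded.
An average over the coefficients makes all these scales contribute with the
same sign.

We need no decomposition into cones, no chains of faces and no maximal
theorem, and the proof of necessity does not use sufficiency. Section
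\ref{s:faces} describes faces by inequalities, and Section \ref{s:main} states
the theorem. Section \ref{s:prelim} lists the classical tools and estimates one
dyadic piece. The scales are counted in Section \ref{s:count}. Sections
\ref{s:suff} and \ref{s:nec} prove sufficiency and necessity.

\medskip\noindent{\bf Notations.}
Let $M=\bigcup_\nu\Lambda_\nu$, so that $P(t)=\sum_{\m\in M}c_\m t^\m$ with
$c_\m\in\R^d\setminus\{0\}$. For $\xi\in\R^d$ and $s\in\R^n$ define the vectors
\[
\lambda(\xi)=(\langle\xi,c_\m\rangle)_{\m\in M},\qquad
\bar s=(s\cdot\m)_{\m\in M}
\]
in $\R^M$. We call $\xi$ \emph{regular} if no $\lambda_\m(\xi)$ vanishes;
almost every $\xi$ is regular. Logarithms are to base $2$, and expressions such
as $2^{-\bar s}y$ and $\log|y|$ are read componentwise. We put
$Z(S)=\{s\in\R^n:s_j\ge0\text{ for }j\in S\}$. The rank of a set of vectors is
the dimension of its linear span, and $\|b\|_{\cM_q}$ is the norm of $b$ as a
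Fourier multiplier on $L^q$. Constants in $\lesssim$ and $O(\cdot)$ may depend
on $P$ and on the Lebesgue exponent, but not on $\xi$, $r$, $J$ or $k$.

\section{Faces, Cones and Linear Inequalities}\label{s:faces}

\begin{definition}[Faces and Cones]
For a finite set $\Omega\subset\Z_+^n$, the Newton polyhedron is
\[
{\bf N}(\Omega,S)=\operatorname{conv}(\Omega)
+\Big\{\sum_{j\in S}a_j{\bf e}_j:a_j\ge0\Big\}.
\]
If $u\cdot x\ge z$ for all $x\in{\bf N}(\Omega,S)$, then
$\F=\{x\in{\bf N}(\Omega,S):u\cdot x=z\}$ is a \emph{face}. The empty set and
the whole polyhedron are included. The \emph{open cone} $(\F^*)^\circ$ is the
set of all $u\ne0$ that give $\F$ in this way for some $z\in\R$. We write
$\Flo(\Lambda,S)$ for the set of tuples $(\F_\nu)_{\nu=1}^d$, with $\F_\nu$ a
face of ${\bf N}(\Lambda_\nu,S)$, that have low rank and overlapping cones:
\[
\rank\Big(\bigcup_\nu\F_\nu\Big)\le n-1,\qquad
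\bigcap_\nu(\F_\nu^*)^\circ\ne\emptyset .
\]
\end{definition}

These are the notions of \cite{K}. We work with the inequalities behind them.

\begin{definition}[Slacks]
The \emph{slacks} of $\Lambda$ are the linear forms in
$(u,z)\in\R^n\times\R^d$ given by
\[
u\cdot\m-z_\nu\quad(1\le\nu\le d,\ \m\in\Lambda_\nu),\qquad
u\cdot{\bf e}_j\quad(j\in S).
\]
The point $(u,z)$ is \emph{feasible} if all slacks are nonnegative there. Put
\begin{align*}
E(u,z)&=\bigcup_\nu\{\m\in\Lambda_\nu:u\cdot\m=z_\nu\},\\
E^+(u,z)&=E(u,z)\cup\{{\bf e}_j:j\in S,\ u_j=0\}.
\end{align*}
Thus $E^+(u,z)$ consists of the $u$-gradients of the slacks that vanish at
$(u,z)$.
\end{definition}

\begin{lemma}\label{l:faces}
\begin{itemize}
\item[(1)] If $(u,z)$ is feasible and $\rank E^+(u,z)<n$, there is a segment
$\Sigma\ni u$ of positive length such that $(u',z)$ is feasible, with the same
vanishing slacks, for every $u'\in\Sigma$.
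\item[(2)] A nonempty set equals $\bigcup_\nu(\F_\nu\cap\Lambda_\nu)$ for some
$(\F_\nu)\in\Flo(\Lambda,S)$ if and only if it equals $E(u,z)$ for some
feasible $(u,z)$ with $\rank E^+(u,z)<n$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), move $u$ slightly in a direction orthogonal to $E^+(u,z)$.

By (1), we may restrict (2) to $u\neq0$. Feasibility means that
$u\cdot x\ge z_\nu$ on ${\bf N}(\Lambda_\nu,S)$ for each $\nu$. So the tuples
with overlapping cones are exactly those cut out by the equations
$u\cdot x=z_\nu$, with $(u,z)$ feasible and $u\ne0$. For
$x\in{\bf N}(\Lambda_\nu,S)$, the number $u\cdot x-z_\nu$ is a nonnegative
combination of slacks, whence
\[
\F_\nu={\bf N}\big(\{\m\in\Lambda_\nu:u\cdot\m=z_\nu\},\
\{j\in S:u_j=0\}\big).
\]
Thus $\bigcup_\nu(\F_\nu\cap\Lambda_\nu)=E(u,z)$. If this set is nonempty, then
$\bigcup_\nu\F_\nu$ and $E^+(u,z)$ have the same span.
\end{proof}

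\section{Main Theorem and Background}\label{s:main}

\subsection{Even Sets}
\begin{definition}
A finite set $\Omega\subset\Z_+^n$ is \emph{odd} if it has a subset whose sum
has all its components odd. Otherwise it is \emph{even}. The tuple $\Lambda$
satisfies the \emph{evenness condition} if
$\bigcup_\nu(\F_\nu\cap\Lambda_\nu)$ is even for every
$(\F_\nu)\in\Flo(\Lambda,S)$.
\end{definition}

By Lemma \ref{l:faces}, the evenness condition is equivalent to
\begin{equation}\label{even}
(u,z)\text{ feasible and }E(u,z)\text{ odd}
\quad\Longrightarrow\quad\rank E^+(u,z)=n .
\end{equation}

\subsection{Statement of the Theorem}
For $A\in GL(d)$, let $\Lambda_\nu(AP)$ be the set of exponents that occur in
the $\nu$-th component of $AP$, and let $\Lambda(AP)=(\Lambda_\nu(AP))$. The
union of these sets is again $M$. For $\tau>0$, define $r(\tau)$ by
$r_j(\tau)=1$ for $j\in S$ and $r_j(\tau)=2^\tau$ for $j\notin S$.

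\begin{main}
Let $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\sup_{r\in I(S)}\|\cH_r^P\|_{L^p(\R^d)\to L^p(\R^d)}<\infty$ for
every $P\in\cP_\Lambda$.
\item[(b)] $\sup_{\tau>0}\sup_{\xi\in\R^d}|\cI(P,\xi,r(\tau))|<\infty$ for
every $P\in\cP_\Lambda$.
\item[(c)] $\Lambda(AP)$ satisfies the evenness condition for every
$P\in\cP_\Lambda$ and every $A\in GL(d)$.
\end{itemize}
If the sets $\Lambda_\nu$ are mutually disjoint, in particular if $d=1$, these
are also equivalent to
\begin{itemize}
\item[(d)] $\Lambda$ satisfies the evenness condition.
\end{itemize}
\end{main}

The equivalence of (a) and (c) is Main Theorem 3 of \cite{K}, and that of (a)
and (d) is Main Theorems 1 and 2 there. The implication (c)$\Rightarrow$(d) is
trivial, and (a)$\Rightarrow$(b) follows from $\|b\|_\infty\le\|b\|_{\cM_p}$
and the continuity of $\cI$. Section \ref{s:suff} deduces (a) from (c), and
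from (d) in the disjoint case. Section \ref{s:nec} proves
(b)$\Rightarrow$(c).

\begin{remark}
Statement (b) is a by-product of our proof. For $S=\{1,\dots,n\}$, it shows
that the supremum in (a) may be replaced by the norm of the single operator
$\cH^P_{(1,\dots,1)}$. This answers the question in \cite[Remark 3.1]{K} in the
purely local case.
\end{remark}

\begin{remark}
A constant term of $P$ only composes $\cH_r^P$ with a translation, so the
assumption $0\notin\Lambda_\nu$ loses nothing. It must also be understood in
the statements of \cite{K}: for $S=\{1,2\}$, the exponents of $1+t_1t_2$
satisfy the evenness condition, while the multiplier is unbounded.
\end{remark}

\subsection{Background}
Multiple Hilbert transforms along surfaces were introduced by Nagel and
Wainger \cite{NW}, and Ricci and Stein \cite{RS} developed the $L^p$ theory for
multi-parameter dilations. The Newton polygon entered with the following
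result of Carbery, Wainger and Wright.

\begin{theorem}[Double Hilbert transform \cite{CWW}]
Let $1<p<\infty$ and $P=(t_1,t_2,P_3(t))$, where $P_3$ has no constant or
linear terms. Then $\cH^P_{(1,1)}$ is bounded on $L^p(\R^3)$ exactly when no
vertex of ${\bf N}(\Lambda_3,\{1,2\})$ has two odd components.
\end{theorem}

Patel \cite{P} treated the global double transform. Pramanik and Yang
\cite{PY} treated higher codimension, where the matrices $A$ appear. Triple
transforms were studied in \cite{CWW3,CHKY}, and the general case is Kim's
memoir \cite{K}. Recently Kim and Song \cite{KS} reproved the multiplier bound
when each $\Lambda_\nu$ is a single point. We know of no proof of the general
theorem other than the one in \cite{K}. None of these results is used below.

Several of our ingredients are borrowed. Estimating a dyadic piece by van der
Corput decay and by its vanishing on even sets comes from \cite{CWW,K}.
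Treating the monomials as independent variables is the usual lifting
\cite[Chapter XI]{S2}. Lemma \ref{l:shift} is the known logarithmic bound for
shifted Littlewood--Paley operators, see \cite[Theorem 5.1]{Mu}; such bounds
are played against $L^2$ decay in \cite{L,GHLR}. Lemma \ref{l:gap} is a variant
of Hoffman's error bound \cite{H}, and a related treatment of nearly dominant
monomials appears in \cite[Section 3]{GGX}. Lemma \ref{l:basis} is the standard
exchange argument for a basis of least weight; it replaces the elimination
procedure of \cite{PY} and \cite[Section 11]{K}. The idea of gaining positivity
by integrating the coefficients against a Schwartz function is from
\cite[Section 10]{K}. There it is applied to a limiting integral on a face of
minimal rank, whose existence requires the sufficiency theorem. Here a
homogeneity argument lets us apply it to $\cI$ itself.

\section{Preliminary Estimates}\label{s:prelim}

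\subsection{Classical Tools}
Let $1<q<\infty$. We use the Riesz--Thorin theorem, the fact that a bound in
$\cM_q$ passes to almost everywhere limits, and the following four results.
\begin{itemize}
\item[(T1)] \emph{Van der Corput's lemma} \cite[Proposition 2.1]{SW}. For a
cube $Q_0\subset\R^n$ and $\varphi\in C^1(\R^n)$,
\[
\Big|\int_{Q_0}\exp\Big(i\sum_{1\le|\m|\le D}y_\m t^\m\Big)\varphi(t)\,dt\Big|
\le C_{D,Q_0,\varphi}\,\|y\|_\infty^{-1/D}.
\]
\item[(T2)] \emph{Marcinkiewicz's theorem} \cite[Chapter IV]{S1}. If $b$ is
smooth on $\R^N$ and $|y^\alpha\partial^\alpha b(y)|\le B$ for
$|\alpha|\le N$, then $\|b\|_{\cM_q}\le C_{q,N}B$.
\item[(T3)] \emph{The Calder\'on--Zygmund theorem} \cite[Chapter II]{S1}. If a
Schwartz function $K$ on $\R$ satisfies $|\widehat K|\le B$ and
$\int_{|x|>2|h|}|K(x-h)-K(x)|\,dx\le B$ for all $h\ne0$, then
$\|\widehat K\|_{\cM_q}\le C_qB$.
\item[(T4)] \emph{De Leeuw's theorem} \cite{dL}. If $b$ is continuous on $\R^N$
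and $T:\R^d\to\R^N$ is linear, then $\|b\circ T\|_{\cM_q}\le\|b\|_{\cM_q}$.
(This is restriction to the range of $T$, combined with Fubini's theorem.)
\end{itemize}

\begin{lemma}\label{l:shift}
Fix $\chi\in C_c^\infty(\R\setminus\{0\})$. Uniformly in $a\in\R$ and in finite
sets $\Gamma\subset\Z$, the function
$g(x)=\sum_{j\in\Gamma}e^{ia2^{-j}x}\chi(2^{-j}x)$ satisfies
$\|g\|_{\cM_q}\lesssim\log(2+|a|)$.
\end{lemma}

\begin{proof}
We have $|g|\lesssim1$, and $g$ is the Fourier transform of
$\sum_{j\in\Gamma}K_j$, where $K_j(x)=2^j\check\chi(2^jx+a)$. Using in turn the
$L^1$ norms of $K_j'$, $K_j$ and $xK_j$, we get
\[
\int_{|x|>2|h|}|K_j(x-h)-K_j(x)|\,dx
\lesssim\min\Big\{2^j|h|,\ 1,\ \frac{1+|a|}{2^j|h|}\Big\}.
\]
The sum over $j\in\Z$ is $O(\log(2+|a|))$, and (T3) applies.
\end{proof}

\subsection{Estimate of a Dyadic Piece}
Let $Q=\{t:\frac12<|t_j|<1\text{ for all }j\}$ and
\[
\Phi(y)=\int_Q\exp\Big(i\sum_{\m\in M}y_\m t^\m\Big)\frac{dt}{t},
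\qquad y\in\R^M .
\]
Cutting the domain of integration into the dilates $2^{-J}Q$ gives the
absolutely convergent series
\begin{equation}\label{dyadic}
\cI(P,\xi,r)=\sum_{J\in Z_r}\Phi\big(2^{-\bar J}\lambda(\xi)\big),
\qquad Z_r=-\log r+\Z_+^n .
\end{equation}
Note that $Z_r\subset Z(S)$ when $r\in I(S)$.

Let $\cO$ be the family of sets $\Omega\subset M$ for which
$\sum_{\m\in\Omega}\m$ has all its components odd. Expand
$\prod_\m(\cos y_\m t^\m+i\sin y_\m t^\m)$. The term whose sines are indexed by
$\Omega$ is even in some $t_j$ unless $\Omega\in\cO$. Hence
\begin{equation}\label{vanish}
\Phi(y)=0\quad\text{if }\{\m:y_\m\ne0\}\text{ is even}.
\end{equation}
If $M$ itself is even, then $\cI\equiv0$ and (a)--(d) all hold. From now on we
assume that $M$ is odd, that is, $\cO\ne\emptyset$.

\begin{definition}
For $w\in\R^M$, put
\[
\rho(w)=\min_{\Omega\in\cO}\,
\max\Big\{\max_{\m\in M}w_\m,\ \max_{\m\in\Omega}|w_\m|\Big\}\ge0 .
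\]
\end{definition}

Clearly
\begin{equation}\label{lip}
\rho(aw)=a\rho(w)\quad(a>0),\qquad|\rho(w)-\rho(w')|\le\|w-w'\|_\infty .
\end{equation}
The function $\rho$ expresses \eqref{active}, since for $k\ge0$
\begin{equation}\label{level}
\rho(w)\le k\quad\Longleftrightarrow\quad
\max_\m w_\m\le k\ \text{ and }\ \{\m:w_\m\ge-k\}\text{ is odd}.
\end{equation}

\begin{lemma}\label{l:decay}
There is $0<\delta<1$ such that $|\Phi(y)|\lesssim2^{-\delta\rho(\log|y|)}$ for
all $y\in(\R\setminus\{0\})^M$.
\end{lemma}

\begin{proof}
Let $w=\log|y|$ and $k=\rho(w)$. If some $w_\m\ge k$, apply (T1) on each of the
$2^n$ cubes of $Q$. Otherwise every $\Omega\in\cO$ contains an $\m$ with
$w_\m\le-k$, so $\{\m:|y_\m|>2^{-k}\}$ is even. Replacing the remaining
coordinates of $y$ by zero changes $\Phi(y)$ by $O(2^{-k})$, and makes it
vanish by \eqref{vanish}.
\end{proof}

\section{Counting the Dyadic Scales}\label{s:count}

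\begin{proposition}\label{p:count}
Let $P\in\cP_\Lambda$. Assume {\rm(c)}, or assume that the $\Lambda_\nu$ are
mutually disjoint and {\rm(d)} holds. Then for all regular $\xi$, all
$r\in I(S)$ and all $k\ge1$,
\[
\#\big\{J\in Z_r:\rho(\log|\lambda(\xi)|-\bar J)\le k\big\}\lesssim k^n .
\]
\end{proposition}

The proof uses two lemmas of linear algebra. The first replaces a nearly
feasible point by a feasible one.

\begin{lemma}\label{l:gap}
Let $\ell_1,\dots,\ell_N$ be linear forms on a Euclidean space. There is a
constant $C$ with the following property. If $k>0$ and $\ell_i(x)\ge-k$ for all
$i$, then there is $x'$ such that $\ell_i(x')\ge0$ for all $i$ and
\[
\{i:\ell_i(x)\le k\}\subset\{i:\ell_i(x')=0\}\subset\{i:|\ell_i(x)|\le Ck\}.
\]
\end{lemma}

\begin{proof}
For $G\subset\{1,\dots,N\}$, let $\pi_G$ be the orthogonal projection onto
$\bigcap_{j\in G}\ker\ell_j$. On the orthogonal complement of this space,
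$\max_{j\in G}|\ell_j|$ is a norm (an empty maximum is $0$). So there is $R>1$
such that
\[
|\ell_i(x-\pi_Gx)|\le R\max_{j\in G}|\ell_j(x)|\quad\text{for all }i,\,G,\,x .
\]
One of the $N+1$ intervals $(R^hk,R^{h+1}k]$, $0\le h\le N$, contains none of
the numbers $\ell_i(x)$. Take $G=\{j:\ell_j(x)\le R^hk\}$ and $x'=\pi_Gx$. For
$j\in G$ we have $|\ell_j(x)|\le R^hk$ and $\ell_j(x')=0$. For $i\notin G$ we
have $\ell_i(x')\ge\ell_i(x)-R^{h+1}k>0$. Thus $C=R^N$ will do.
\end{proof}

The second chooses coordinates in which there is no cancellation within the
numbers $\langle\xi,c_\m\rangle$. For $A\in GL(d)$ and $z\in\R^d$, define
$w^A(z)\in\R^M$ by
\[
w^A_\m(z)=\max\{z_\nu:\m\in\Lambda_\nu(AP)\}.
\]

\begin{lemma}\label{l:basis}
There is a finite set $\mathcal A\subset GL(d)$ such that, for each regular
$\xi$, some $A\in\mathcal A$ and $z\in\R^d$ satisfy
$\log|\lambda(\xi)|=w^A(z)+O(1)$. If the $\Lambda_\nu$ are mutually disjoint,
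$A$ can be taken to be the identity.
\end{lemma}

\begin{proof}
In the disjoint case $\lambda_\m(\xi)=c^\nu_\m\xi_\nu$ for $\m\in\Lambda_\nu$,
and we take $z_\nu=\log|\xi_\nu|$ whenever $\Lambda_\nu\neq\emptyset$.

In general, consider the bases $c_{\m_1},\dots,c_{\m_e}$ of the span of
$\{c_\m\}$ that are drawn from these vectors. For each of them, fix a matrix
$A\in GL(d)$ that sends $c_{\m_\nu}$ to the $\nu$-th unit vector for $\nu\le e$.
These matrices form $\mathcal A$. Given $\xi$, choose a basis that minimizes
$\prod_\nu|\lambda_{\m_\nu}(\xi)|$. Put $z_\nu=\log|\lambda_{\m_\nu}(\xi)|$ for
$\nu\le e$, and $z_\nu=0$ for $\nu>e$.

Write $c_\m=\sum_{\nu\le e}a^\nu_\m c_{\m_\nu}$. Then $\m\in\Lambda_\nu(AP)$
exactly when $\nu\le e$ and $a_\m^\nu\ne0$, so the triangle inequality gives
$|\lambda_\m(\xi)|\lesssim2^{w^A_\m(z)}$. Conversely, if $a_\m^\nu\ne0$, then
$c_\m$ can replace $c_{\m_\nu}$ in the basis, and minimality gives
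$|\lambda_\m(\xi)|\ge2^{z_\nu}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
Take $A$ and $z$ from Lemma \ref{l:basis}. By hypothesis, $\Lambda(AP)$
satisfies \eqref{even}, and we use the slacks of this tuple. Let $J$ be one of
the points to be counted. By \eqref{lip}, $\rho(w^A(z)-\bar J)\le k'$, where
$k\le k'\lesssim k$. By \eqref{level} and $J\in Z(S)$, all slacks at $(J,z)$
are at least $-k'$, and the set
\[
\bigcup_\nu\{\m\in\Lambda_\nu(AP):J\cdot\m-z_\nu\le k'\}
\]
is odd. Lemma \ref{l:gap} gives a feasible point $(u,z')$ such that $E(u,z')$
contains this odd set, and every slack that vanishes at $(u,z')$ is $O(k)$ at
$(J,z)$. By \eqref{even}, some $n$ of these slacks have linearly independent
$u$-gradients.

With $z$ held fixed, these $n$ slacks are affine functions on $\R^n$ with a
unique common zero, and $J$ lies within distance $O(k)$ of it. There are $O(1)$
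ways to choose $n$ slacks. So all the points to be counted lie in $O(1)$ balls
of radius $O(k)$, each containing $O(k^n)$ points of $Z_r$.
\end{proof}

\section{Proof of Sufficiency}\label{s:suff}

We prove (a) under either hypothesis of Proposition \ref{p:count}. For $p=2$ it
follows at once from that proposition, \eqref{dyadic} and Lemma \ref{l:decay}.
For other $p$ we localize in frequency.

Choose a smooth $\eta$ supported in $\{\frac12\le|x|\le2\}$ with
$\sum_{j\in\Z}\eta(2^{-j}x)=1$ for $x\ne0$, and put
$\eta_L(y)=\prod_{\m}\eta(2^{-L_\m}y_\m)$ for $L\in\Z^M$. On the support of
$\eta_L$ we have $\|\log|y|-L\|_\infty\le1$. Let $\mathcal L$ be the set of $L$
for which $\eta_L\circ\lambda$ is not identically zero, so that
$\sum_{L\in\mathcal L}\eta_L(\lambda(\xi))=1$ for regular $\xi$. By
\eqref{dyadic} and (T4), it suffices to bound the $\cM_p(\R^M)$ norm of
\[
b(y)=\sum_{(J,L)\in X}\Phi(2^{-\bar J}y)\,\eta_L(y)
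\]
uniformly in $r\in I(S)$ and in finite sets $X\subset Z_r\times\mathcal L$.
Write $b=\sum_{k\ge1}b_k$, where $b_k$ is the sum over
\[
X_k=\{(J,L)\in X:k-1\le\rho(L-\bar J)<k\}.
\]
By Proposition \ref{p:count} and \eqref{lip}, each $L\in\mathcal L$ occurs in
$O(k^n)$ pairs of $X_k$. Hence
\begin{equation}\label{overlap}
\#\{(J,L)\in X_k:y\in\operatorname{supp}\eta_L\}\lesssim k^n
\quad\text{for every }y\in\R^M .
\end{equation}
Together with Lemma \ref{l:decay}, this gives
\begin{equation}\label{L2}
\|b_k\|_{\cM_2}=\|b_k\|_\infty\lesssim k^n2^{-\delta k}.
\end{equation}
We claim that
\begin{equation}\label{Lq}
\|b_k\|_{\cM_q}\lesssim k^{n+2|M|}\quad\text{for }1<q<\infty .
\end{equation}
Choose $q$ so that $p$ lies strictly between $2$ and $q$. Interpolation between
\eqref{L2} and \eqref{Lq} shows that $\|b_k\|_{\cM_p}$ decays exponentially in
$k$, and (a) follows.

\begin{proof}[Proof of \eqref{Lq}]
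By the definition of $\Phi$ and Minkowski's inequality, it is enough to prove
the same bound, for each fixed $t\in Q$, for
\begin{equation}\label{fixedt}
\sum_{(J,L)\in X_k}\eta_L(y)\prod_{\m\in M}
\exp\big(i2^{-J\cdot\m}t^\m y_\m\big).
\end{equation}
The number $L_\m-J\cdot\m$ is less than $k$ and belongs to $\m\cdot\log r+\Z$.
So $h_\m=\max\{L_\m-J\cdot\m,0\}$ takes at most $k+1$ values. Split $X_k$ into
$O(k^{|M|})$ classes, on each of which all the numbers $h_\m$ and all the
residues of $L_\m$ modulo $3$ are constant. Fix a class $Y$, and let
$\Gamma_\m$ be the set of values that $L_\m$ takes on $Y$.

Take a smooth $\chi$ supported in $\{\frac14<|x|<4\}$ and equal to $1$ on the
support of $\eta$. If $h_\m>0$, put
\[
g_\m(x)=\sum_{j\in\Gamma_\m}\exp\big(i2^{h_\m}t^\m2^{-j}x\big)\chi(2^{-j}x).
\]
Since $|t^\m|\le1$, Lemma \ref{l:shift} gives $\|g_\m\|_{\cM_q}\lesssim k$. Let
$(J,L)\in Y$ and $y\in\operatorname{supp}\eta_L$. Elements of $\Gamma_\m$ are at
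least $3$ apart, so only $j=L_\m$ contributes to $g_\m(y_\m)$, and
$g_\m(y_\m)=\exp(i2^{-J\cdot\m}t^\m y_\m)$. Therefore the part of
\eqref{fixedt} that comes from $Y$ equals
\[
\prod_{\m:\,h_\m>0}g_\m(y_\m)\ \cdot\sum_{(J,L)\in Y}\eta_L(y)
\prod_{\m:\,h_\m=0}\exp\big(i2^{-J\cdot\m}t^\m y_\m\big).
\]
The first factor has $\cM_q$ norm $O(k^{|M|})$, by Fubini's theorem. Each term
of the second has the form $\prod_\m\phi_\m(2^{-L_\m}y_\m)$, where
$\phi_\m(x)=e^{ia_\m x}\eta(x)$ and $|a_\m|\le1$. By \eqref{overlap} and (T2),
the second factor has $\cM_q$ norm $O(k^n)$. Summing over the classes gives
\eqref{Lq}.
\end{proof}

\section{Proof of Necessity}\label{s:nec}

Suppose that $\Lambda(AP)$ violates \eqref{even} for some $P\in\cP_\Lambda$ and
$A\in GL(d)$. We show that the supremum in (b) is infinite for a polynomial
obtained by rescaling the vectors $c_\m$. Constants in this section are
independent of $\tau$ and $y$.

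\subsection{Volume of the Relevant Scales}
Let
\[
U=\{s\in Z(S):s_j\ge-1\text{ for all }j\},
\]
so that the cubes $J+[0,1)^n$ with $J\in Z_{r(\tau)}$ tile $\tau U$. By Lemma
\ref{l:faces}(1), applied to $\Lambda(AP)$, there are $z\in\R^d$ and a segment
$\Sigma$ of positive length such that $(u,z)$ is feasible and $E(u,z)$ is odd
for all $u\in\Sigma$. After multiplying $z$ and $\Sigma$ by a small positive
number, we have $\Sigma\subset U$. Put $w=w^A(z)$. By \eqref{level},
$\rho(w-\bar u)=0$ for $u\in\Sigma$. For $\tau>0$ define
\[
G_\tau=\{s\in\tau U:\rho(\tau w-\bar s)\le1\},\qquad
V(\tau)=\operatorname{vol}(G_\tau).
\]

\begin{lemma}\label{l:volume}
There is a sequence of values $\tau\to\infty$ along which $V(\tau)\to\infty$
and
\[
\int_{\tau U}2^{-\delta\rho(\tau w-\bar s)}\,ds\lesssim V(\tau).
\]
\end{lemma}

\begin{proof}
By \eqref{lip}, $G_\tau$ contains $\tau\Sigma+[0,c]^n$ for a fixed $c>0$, so
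$V(\tau)\gtrsim\tau$. If $s\in G_\tau$, then $s\cdot\m\le\tau w_\m+1$ for all
$\m$ in an odd set. For each $j$, that set contains an exponent whose $j$-th
component is positive. As all components of $s$ are at least $-\tau$, it
follows that $|s_j|\lesssim1+\tau$. Thus $V(\tau)\lesssim(1+\tau)^n$.

For each integer $N\ge1$, choose $\tau\in(0,N]$ with
$2V(\tau)\ge\sup_{(0,N]}V$. The two bounds just proved show that $V(\tau)$ and
$\tau$ tend to infinity with $N$. Since $\rho$ is homogeneous,
\[
\{s\in\tau U:\rho(\tau w-\bar s)\le k\}=kG_{\tau/k}.
\]
For $k\ge1$, this set has volume $k^nV(\tau/k)\le2k^nV(\tau)$. So the integral
is at most $2V(\tau)\sum_{k\ge1}k^n2^{-\delta(k-1)}$.
\end{proof}

From now on, $\tau$ is a large member of this sequence.

\subsection{Choice of Frequencies}
Write $Ac_\m=(a^\nu_\m)_{\nu=1}^d$. By the definition of $w_\m$, the linear form
$\gamma_\m=\sum_{\nu:\,z_\nu=w_\m}a_\m^\nu\beta_\nu$ in $\beta\in\R^d$ is not
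identically zero. Fix $\beta$ so that $\gamma_\m\ne0$ for all $\m\in M$, and
put $\xi(\tau)=A^{T}(\beta_\nu2^{\tau z_\nu})_{\nu=1}^d$. Then
\begin{equation}\label{mu}
\mu_\m:=\frac{\lambda_\m(\xi(\tau))}{\gamma_\m}
=\frac1{\gamma_\m}\sum_\nu a_\m^\nu\beta_\nu2^{\tau z_\nu}
=(1+o(1))\,2^{\tau w_\m}.
\end{equation}
In particular $\mu_\m>0$. For $y\in(\R\setminus\{0\})^M$, the polynomial
$P^y(t)=\sum_\m(y_\m/\gamma_\m)c_\m t^\m$ belongs to $\cP_\Lambda$. By
\eqref{dyadic},
\[
T_\tau(y):=\cI\big(P^y,\xi(\tau),r(\tau)\big)
=\sum_{J\in Z_{r(\tau)}}\Phi(2^{-\bar J}\mu y).
\]
Let $\omega(y)=\sum_\m(|y_\m|^\delta+|y_\m|^{-\delta})$. Lemma \ref{l:decay},
\eqref{lip}, \eqref{mu} and Lemma \ref{l:volume} give
\begin{equation}\label{upper}
\sum_{J\in Z_{r(\tau)}}|\Phi(2^{-\bar J}\mu y)|
\lesssim\omega(y)\int_{\tau U}2^{-\delta\rho(\tau w-\bar s)}\,ds
\lesssim\omega(y)V(\tau).
\end{equation}

\subsection{Average over the Coefficients}
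Define a Schwartz function $\psi$ on $\R^M$ by
\[
\int_{\R^M}\psi(y)e^{ix\cdot y}\,dy
=\prod_{\m\in M}(1+x_\m)e^{-x_\m^2}
=e^{-x\cdot x}\sum_{\Omega\subset M}\prod_{\m\in\Omega}x_\m .
\]
Since $\delta<1$, the function $\psi\omega$ is integrable. We claim that
\begin{equation}\label{lower}
\int_{\R^M}\psi(y)T_\tau(y)\,dy\gtrsim V(\tau).
\end{equation}

\begin{proof}[Proof of \eqref{lower}]
By \eqref{upper} we may integrate the series for $T_\tau$ term by term. On each
dyadic piece, this replaces $e^{ix\cdot y}$ by the function displayed above,
evaluated at $x_\m=\mu_\m t^\m$. The Gaussian is even in each $t_j$, so only
the sets $\Omega\in\cO$ survive integration against $dt/t$. For these sets, all
$2^n$ orthants contribute equally. The substitution $t=2^{-s}$ now shows that
the left side of \eqref{lower} equals
\[
(2\ln2)^n\int_{\tau U}e^{-x\cdot x}\sum_{\Omega\in\cO}\prod_{\m\in\Omega}x_\m
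\,ds,\qquad x=2^{-\bar s}\mu .
\]
The integrand is positive. If $s\in G_\tau$, then by \eqref{mu} we have
$x_\m\lesssim1$ for all $\m$, and $x_\m\gtrsim1$ for all $\m$ in some
$\Omega\in\cO$. So the integrand is $\gtrsim1$ on $G_\tau$.
\end{proof}

If (b) held, then $T_\tau(y)$ would be bounded in $\tau$ for each
$y\in(\R\setminus\{0\})^M$, and so $T_\tau(y)/V(\tau)\to0$. By \eqref{upper}
and dominated convergence,
\[
\frac1{V(\tau)}\int_{\R^M}\psi(y)T_\tau(y)\,dy\longrightarrow0 ,
\]
which contradicts \eqref{lower}. Hence (b) implies (c), and the Main Theorem is
proved. \qed

\end{document}
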